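\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Optimal constants for Markov chains with bounded moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a stationary finite Markov chain $\{W_t\}_{t=1}^\infty$ with absolute spectral gap $1-\lambda$, and a mean-zero function $f$ of its state. Naor, Rao and Regev bounded the $L_q$ norm of $f(W_1)+\cdots+f(W_n)$ in terms of the $L_q$ norm of $f$, sharply up to a universal factor. We find the exact bound: if $q\ge 3$ and $(1-\lambda)n$ is at least a universal multiple of $q$, then the symmetric two-state chain is extremal. This is false for every $2<q<3$. We also prove that for all $q\ge 2$ the inequality holds with the optimal Gaussian constant and no remainder term, as soon as either $q$ or $(1-\lambda)n$ exceeds a universal constant. Reversibility is not assumed, and $f$ may take values in a Hilbert space.
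\end{abstract}

\section{Introduction}

Let $\mathbf W=\{W_t\}_{t=1}^\infty$ be a stationary Markov chain on $[N]=\{1,\ldots,N\}$, with transition matrix $A$ and stationary measure $\mu$. We write $\mu(h)$ for the mean of a function $h$ on $[N]$, and $E_\mu h=\mu(h)\one$. The symbol $\|\cdot\|_p$ denotes the norm of $L_p(\mu)$ when applied to such a function, and the usual $L_p$ norm when applied to a random variable. Put
$$\lambda_{\mathbf W}=\|A-E_\mu\|_{L_2(\mu)\to L_2(\mu)}.$$
For $\lambda\in[0,1)$, let $\{\sigma_t\}$ be the stationary chain on $\{-1,1\}$ that changes sign with probability $(1-\lambda)/2$ at each step. For this chain the above norm equals $\lambda$. Finally, let $\gamma_q=\|\mathsf G\|_q$, where $\mathsf G$ is a standard Gaussian random variable.

\begin{theorem}\label{thm:exact}
There is a universal constant $K$ with the following property. Suppose that $\lambda_{\mathbf W}\le\lambda<1$, that $q\ge3$ and that $(1-\lambda)n\ge Kq$. Then every $f:[N]\to\R$ with $\mu(f)=0$ satisfies
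\begin{equation}\label{eq:exact}
\|f(W_1)+\cdots+f(W_n)\|_q\le\|\sigma_1+\cdots+\sigma_n\|_q\,\|f\|_q .
\end{equation}
Equality holds if and only if, $\mu$-almost everywhere, $|f|$ is constant and $Af=\lambda f$.
\end{theorem}

\begin{theorem}\label{thm:gauss}
There is a universal constant $K'$ with the following property. Suppose that $\lambda_{\mathbf W}\le\lambda<1$, that $q\ge2$ and that $\max\{q,(1-\lambda)n\}\ge K'$. Then every $f:[N]\to\R$ with $\mu(f)=0$ satisfies
\begin{equation}\label{eq:gauss}
\|f(W_1)+\cdots+f(W_n)\|_q\le\gamma_q\sqrt{\frac{1+\lambda}{1-\lambda}\,n}\;\|f\|_q .
\end{equation}
\end{theorem}

The central limit theorem for $\{\sigma_t\}$ shows that the constant in~\eqref{eq:gauss} cannot be decreased for any $q$ and $\lambda$. Both theorems sharpen the following result of Naor, Rao and Regev~\cite[Theorem~1.1]{NRR}, which we also use in the proof. Throughout, $c$ and $C$ denote positive universal constants that may change from line to line.

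\begin{theorem}[\cite{NRR}]\label{thm:NRR}
If $\lambda_{\mathbf W}\le\lambda<1$, $q\ge2$, $n\ge1$ and $\mu(f)=0$, then
\begin{equation}\label{eq:NRR}
\|f(W_1)+\cdots+f(W_n)\|_q\le C\sqrt{\frac{qn}{1-\lambda}}\;\|f\|_q .
\end{equation}
\end{theorem}

When $(1-\lambda)n\le Kq$, the bound~\eqref{eq:NRR} follows from the triangle inequality. So Theorem~\ref{thm:exact} covers, for $q\ge3$, the range in which~\eqref{eq:NRR} has content. By Theorem~\ref{thm:gauss}, for each $q\ge K'$ the best constant in~\eqref{eq:NRR}, over all chains and all $n$, is exactly $\gamma_q\sqrt{2/q}$.

The sharp results for Markov chains that we know of concern bounded functions. Le\'on and Perron~\cite{LP} found the optimal exponent in Gillman's expander Chernoff bound~\cite{Gil} by comparing exponential moments with those of a two-state chain; see~\cite{Mia,FJS,Kac} for extensions. The idea of comparing $A$ with $\lambda I+(1-\lambda)E_\mu$ is theirs. These results involve the range of $f$ rather than $\|f\|_q$, and passing from them to a fixed moment loses a factor. The Rosenthal-type inequalities of~\cite{DMNSS} have remainder terms and assume other forms of ergodicity. For independent symmetric summands, \eqref{eq:gauss} follows from the sharp Khintchine inequality of Whittle~\cite{Whi} and Haagerup~\cite{Haa}. Sharp bounds for two independent centered summands are due to Cox and Kemperman~\cite{CK}.

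As in~\cite{NRR}, one can integrate the $q$'th power of a scalar inequality, and then use the fact that Hilbert space embeds isometrically into $L_q$. This gives the following statement.

\begin{corollary}
Under the same assumptions, \eqref{eq:exact} and~\eqref{eq:gauss} hold with the same constants for mean-zero functions with values in an $L_q$ space or in a Hilbert space.
\end{corollary}

\begin{remark}\label{rem:three}
Theorem~\ref{thm:exact} fails for every $2<q<3$, for $\lambda=0$ and all large odd $n$. Let $S$ be a sum of $n$ independent signs of mean $m$, and set $F(m)=\E|S-nm|^q$. Write $a_p$ for the value of $\E|S|^p$ at $m=0$. The function $F$ is even, and
$$F''(0)=a_{q+2}-(2q+1)na_q+q(q-1)n^2a_{q-2}.$$
Formula~\eqref{eq:contour} below gives $a_p=\gamma_p^pn^{p/2}(1+O(1/n))+\mathsf c_p\int_1^\infty t^{-p-1}\cos^nt\,dt$. For odd $n$ the integral is asymptotic to $\sqrt{2\pi/n}\sum_{j\ge1}(-1)^j(\pi j)^{-p-1}<0$, and $\mathsf c_{q-2}<0$. The Gaussian terms in $F''(0)$ cancel, so $F''(0)$ is positive and of order $n^{3/2}$. Since $F(0)=O(n^{q/2})$, the ratio of $F(m)$ to the $q$'th absolute moment of one centered summand has a strict local minimum at $m=0$.
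\end{remark}

\begin{remark}
Some lower bound on $n$ is needed in Theorem~\ref{thm:exact}. Take $\mu=(\frac12-2\eta,\eta,\frac12+\eta)$ and the reversible chain with $\mu_1A_{12}=\mu_2A_{23}=\tau$ and $A_{13}=0$. Let $f=(1,(3/5)^{3/q},-y)$, where $y<1$ makes $\mu(f)=0$, and let $n=3$. As $q\to\infty$, the $q$'th powers of the two sides of~\eqref{eq:exact}, divided by $3^q\|f\|_q^q$, tend to $\E[h(W_1)h(W_2)h(W_3)]/\mu(h^3)$ and $(1+\lambda_{\mathbf W})^2/4$, where $h=(1,3/5,0)$. As $\tau\to0$ and then $\eta\to0$, these equal $1-(1.888+o(1))\tau$ and $1-(2+o(1))\tau$, respectively.

We expect that~\eqref{eq:gauss} remains true when both $q$ and $(1-\lambda)n$ are less than $K'$, but we have not proved this. We also do not know whether $Kq$ can be replaced by $K$ in Theorem~\ref{thm:exact}.
\end{remark}

The proof of Theorem~\ref{thm:exact} is a stability argument. Let $\Delta$ be the relative amount by which the variance of the sum falls short of the two-state variance. The chain and the function are then within about $\sqrt\Delta$ of the extremal example. We show that the terms of order $\sqrt\Delta$ in the $q$'th moment cancel for each finite $n$, and that the terms of order $\Delta$ are outweighed by the loss in variance. The tightest term comes from the lattice structure behind Remark~\ref{rem:three}.

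\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

In this section $q>2$, and we assume $q\ge3$ only where this is stated. We may suppose that $\mu$ has full support and $\|f\|_q=1$. Put
$$L=\frac1{1-\lambda},\qquad\beta=\frac{1+\lambda}{1-\lambda},\qquad T=\frac nL,\qquad\theta=\sqrt{\frac qT},\qquad s^2=\E\Big(\sum_{t=1}^n\sigma_t\Big)^2=\sum_{i,j=1}^n\lambda^{|i-j|}.$$
We will truncate $f$ at a level $M$, which is a sufficiently large universal constant. The constants $c,C$ do not depend on $M$, while $c_M,C_M$ and $O_M(\cdot)$ may. We assume that $\theta$ is sufficiently small in terms of $M$; this determines $K$. The notation $o(1)$ refers to $\theta\to0$ with $M$ fixed, uniformly in all other data. In particular $T$ is large, $\max\{n,nL/2\}\le s^2\le\beta n$, and $s$ is of order $L\sqrt T$.

For $h:[N]\to\CC$ define
$$X_h=\frac1s\sum_{t=1}^n\big(h(W_t)-\mu(h)\big),\qquad\bar X=\frac1s\sum_{t=1}^n\sigma_t,\qquad Q(h)=\|h\|_2^2-\|X_h\|_2^2.$$
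Since $\|A^k-E_\mu\|\le\lambda^k$, the Hermitian form $Q$ is nonnegative. Set
$$f_0=f1_{\{|f|\le M\}},\qquad g=f-f_0,\qquad r=|f_0|,\qquad H=\|g\|_q^q,\qquad a=\|X_{f_0}\|_2,$$
$$\xi=1-\|f_0\|_2^2,\qquad\Delta=1-a^2=\xi+Q(f_0),\qquad d^2=\Delta+\|r-1\|_2^2 .$$
Note that $M\|g\|_1\le\|g\|_2^2\le\xi\le\Delta$ and $d\le C$.

\begin{lemma}\label{lem:deficit}
We have $H+\frac{q-2}2\|r-1\|_2^2\le\frac q2\xi$. If $q\ge3$, then $d^2\le4\Delta$ and
$$\|r-1\|_1\le\min\big\{\sqrt{3\Delta/2},\,C\sqrt{\Delta/q}\big\}+C\Delta .$$
\end{lemma}

\begin{proof}
The function $\Psi=r^q-1-\frac q2(r^2-1)$ has mean $\frac q2\xi-H$. It satisfies
$$\Psi-\tfrac{q-2}2(r-1)^2=r\big(r^{q-1}-(q-1)r+q-2\big)\ge0,$$
which gives the first two claims. By Taylor's formula also $\Psi\ge\frac{q(q-2)}2(r-1)_+^2$, so $\|(r-1)_+\|_2^2\le\xi/(q-2)$. The identity $\|r-1\|_1=2\|(r-1)_+\|_1+\frac12(\xi+\|r-1\|_2^2)$ now gives the bound with $C\sqrt{\Delta/q}$. For the other bound, note that $\mu\big((r-1)^2(r+\frac12)\big)=\mu(r^3)-1+\frac32\xi\le\frac32\xi$. Use Cauchy--Schwarz on $\{r\ge\frac12\}$, and $|r-1|\le2(r-1)^2$ on its complement.
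\end{proof}

The next two lemmas control functions with small support, such as $g$. The first holds for every $n\ge1$.

\begin{lemma}\label{lem:order}
Fix $b\in[1,2)$ and $p\ge1$. Suppose that the support of $h$ has measure at most $c_b/T$. If $y_j$ is the $j$'th largest of $|h(W_1)|,\ldots,|h(W_n)|$, then $\E y_j^p\le C_bT\|h\|_p^p/(e^{bj/\beta}-1)$. Here $c_b,C_b>0$ depend only on $b$.
\end{lemma}

\begin{proof}
Let $\Omega=\{|h|>y\}$ with $y>0$, and let $\mathsf N$ be the number of $t\le n$ with $W_t\in\Omega$. The compression of $A^i$ to $L_2(\Omega)$ has norm at most $\lambda^i+\mu(\Omega)$. Hence $\E\binom{\mathsf N}k\le n\mu(\Omega)(\lambda L+n\mu(\Omega))^{k-1}$ for $k\ge1$. Put $u=e^{b/\beta}-1\le C/L$. By convexity and the inequality $\lambda\le e^{-2/\beta}$, we have $u\lambda L\le b/2<1$. So, if $c_b$ is small,
$$\E e^{b\mathsf N/\beta}-1=\sum_{k\ge1}u^k\,\E\binom{\mathsf N}k\le C_bT\mu(\Omega).$$
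Apply Markov's inequality to $\Pr[y_j>y]=\Pr[\mathsf N\ge j]$ and integrate over $y$.
\end{proof}

\begin{lemma}\label{lem:rare}
Let $p=q$ if $q\ge3$, and $p=4$ otherwise. Every $h:[N]\to\CC$ that is supported on $\{|f|>M\}$ satisfies $\|X_h\|_p\le C\sqrt{p/M}\,\|h\|_p$.
\end{lemma}

\begin{proof}
The support has measure at most $M^{-q}$. Normalize $\|h\|_p=1$ and let $k_0=\lfloor cM^qL\rfloor$. Lemma~\ref{lem:order} with $b=1$, summed over $j$, shows that a centered sum of $k\le k_0$ consecutive terms has $L_p$ norm at most $CpL(k/L)^{1/p}$. If $n\le k_0$, then $\|X_h\|_p\le CpT^{1/p-1/2}=o(\sqrt p)$.

Otherwise, split $[n]$ into intervals of length $k_0$ and one shorter interval. The trajectories on the odd-numbered full intervals form a stationary Markov chain with parameter at most $\lambda^{k_0}\le1/e$, and so do those on the even-numbered ones. Theorem~\ref{thm:NRR} gives
$$\|X_h\|_p\le\frac Cs\sqrt{\frac{pn}{k_0}}\,pLM^{q/p}\le Cp^{3/2}M^{q/p-q/2}\le C\sqrt{p/M}.\qedhere$$
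\end{proof}

We turn to the bounded part of $f$. Cut $[n]$ between $t$ and $t+1$ with probability $1/L$, independently for each $t$, and let $\ell_1,\ell_2,\ldots$ be the lengths of the resulting blocks. For a complex sequence $b=(b_\ell)_{\ell\ge1}$ put
$$Z_n(b)=\E\prod_ib_{\ell_i},\qquad\|b\|_*=\sup_{\ell\ge1}\lambda^{\ell-1}e^{\ell/(2L)}|b_\ell|,$$
with the convention $0^0=1$. Define $Z_k(b)$ likewise for every $k\ge1$.

\begin{lemma}\label{lem:renewal}
There is a universal $c_1>0$ such that to each $b$ with $\|b-\one\|_*\le c_1$ one can assign a number $x=x(b)$ satisfying
$$|\log x|\le\frac1{100L},\qquad\sup_k|x^kZ_k(b)|\le C,\qquad|x^nZ_n(b)-1|\le\frac12 .$$
It depends holomorphically on $b$, it is real for real $b$, and $x(\one)=1$. Moreover, $\log Z_n$ is holomorphic and $CT$-Lipschitz on $\{\|b-\one\|_*\le c_1/2\}$.
\end{lemma}

\begin{proof}
We have $\sum_{k\ge1}Z_ky^k=LG(y)/(1-G(y))$, where $G(y)=\frac1L\sum_\ell\lambda^{\ell-1}b_\ell y^\ell$. On the disk $|y|\le e^{1/(4L)}$,
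$$\Big|1-G(y)-\frac{1-y}{1-\lambda y}\Big|\le Cc_1\qquad\text{and}\qquad\Big|\frac{1-y}{1-\lambda y}\Big|\ge\frac{|1-y|}{|1-y|+2/L}.$$
So $|1-G|\ge1/10$ on the boundary circle, and by Rouch\'e's theorem $1-G$ has exactly one zero $x$ in the disk. The same bounds and Cauchy's estimate give $|x-1|\le Cc_1/L$ and $|G'(x)/L-1|\le Cc_1$. By the residue theorem,
$$Z_k=\frac L{G'(x)x^{k+1}}+\lambda^{k-1}b_k+\frac L{2\pi i}\oint\frac{G(y)^2}{1-G(y)}\frac{dy}{y^{k+1}} .$$
By Parseval's identity, the mean of $|G|^2$ on the circle is at most $C/L$. Hence the last two terms are $O(e^{-k/(4L)})$, and the bounds follow. Finally, $\log Z_n=\log(x^nZ_n)-n\log x$ is bounded by $CT$, so Cauchy's estimate gives the last claim.
\end{proof}

Write $A=\lambda B+(1-\lambda)E_\mu$, where $B=E_\mu+(A-E_\mu)/\lambda$, or $B=I$ if $\lambda=0$. Then $B$ is a contraction of $L_2(\mu)$ and $B\one=B^*\one=\one$. Let $\varphi$ be a real function with
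\begin{equation}\label{eq:admissible}
\mu(\varphi)=0,\qquad\|\varphi\|_2\le50,\qquad\|\varphi\|_\infty\le100M .
\end{equation}
For $\zeta\in\CC$ let $D$ be multiplication by $e^{\zeta\varphi}$, and put $u_\ell=(DB)^\ell\one$ and $b_\ell(\zeta)=\mu(u_\ell)$. Expanding each factor $A$ gives
$$\E e^{zX_\varphi}=\mu\big(D(AD)^{n-1}\one\big)=Z_n(b(\zeta)),\qquad\text{where }\zeta=z/s .$$

By the singular value decomposition, $B$ is the mean of a random orthogonal operator that fixes $\one$. Let $U_1,U_2,\ldots$ be independent copies of it, let $V_k=U_1\cdots U_k$ with $V_0=I$, and let $F_k=V_k\varphi V_k^{-1}$, where $\varphi$ acts by multiplication. Then
$$u_\ell=\E\big[e^{\zeta F_0}\cdots e^{\zeta F_{\ell-1}}\one\big].$$
Let $P$ be an orthogonal projection with $P\one=\one$. Let $Y(\omega)$ be the vector in the brackets after the off-diagonal blocks $P^\perp F_kP$ and $PF_kP^\perp$ have been multiplied by $\omega\in[-1,1]$. The modified operators are self-adjoint and have norm at most $100M$. Conjugation by $2P-I$ shows that $\mu(Y(\omega))$ is even in $\omega$. Differentiating once and twice in $\omega$ by Duhamel's formula, we get, with $\eta=|\zeta|\sum_{k<\ell}\|P^\perp F_kP\|$,
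\begin{equation}\label{eq:duhamel}
\|Y(1)-Y(0)\|_2\le\eta\,e^{100M\ell|\Re\zeta|},\qquad|\mu(Y(1)-Y(0))|\le\eta^2e^{100M\ell|\Re\zeta|}.
\end{equation}

\begin{lemma}\label{lem:disk}
Let $R=c\sqrt T/M$ with $c$ small. Under~\eqref{eq:admissible}, $\Lambda(z)=\log\E e^{zX_\varphi}$ is holomorphic for $|z|\le R$, and there $|\Lambda''(z)-\Lambda''(0)|\le|z|/(2R)$. Also, $\|b(\zeta)-\one\|_*\le c_1/2$ and $100M|\zeta|\le1/(100L)$ for such $z$.
\end{lemma}

\begin{proof}
Take $P=E_\mu$ in~\eqref{eq:duhamel}. Then $Y(0)=\one$ and $\eta\le50\ell|\zeta|$, so $\|b(\zeta)-\one\|_*\le CL^2|\zeta|^2$ whenever $ML|\zeta|\le c$. By Lemma~\ref{lem:renewal}, $|\Lambda(z)|\le C|z|^2$ in this range. Apply Cauchy's estimate and decrease $c$.
\end{proof}

In particular, if $\E X_\varphi^2=1$, then $\Re\Lambda''\ge\frac12$, and so
\begin{equation}\label{eq:decay}
|e^{\Lambda(z)}|\le e^{\Lambda(\Re z)-(\Im z)^2/4}\qquad(|z|\le R).
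\end{equation}

All of this applies to $\bar\Lambda(z)=\log\E e^{z\bar X}$. Choose $\alpha=(1+o(1))\sqrt q$ with $\alpha\bar\Lambda'(\alpha)=q$. We claim that
\begin{equation}\label{eq:lower}
\Gamma(q+1)\alpha^{-q-1}e^{\bar\Lambda(\alpha)}\le C\,\E|\bar X|^q\qquad\text{and}\qquad\|\bar X\|_q\ge\sqrt q/10 .
\end{equation}
For $q\le100$ this holds because $\|\bar X\|_q\ge1$. For $q>100$, tilt the law of $\bar X$ by $e^{\alpha\bar X}$. The tilted law has mean $q/\alpha$ and variance at most $2$, so it gives mass at least $\frac12$ to $\{y:|y-q/\alpha|\le2\}$. On this set $y^qe^{-\alpha y}\ge e^{-5}(q/e\alpha)^q$. Thus $\E|\bar X|^q\ge e^{-6}(q/e\alpha)^qe^{\bar\Lambda(\alpha)}$, and Stirling's formula gives~\eqref{eq:lower}.

Suppose that $a<1/50$, and let $p$ be as in Lemma~\ref{lem:rare}. Lemma~\ref{lem:disk} for $f_0-\mu(f_0)$ gives $\E e^{\pm zX_{f_0}}\le e^p$ at $z=50\sqrt p$. Since $|y|^p\le(p/ez)^pe^{z|y|}$, we obtain
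\begin{equation}\label{eq:degenerate}
a<1/50\quad\Longrightarrow\quad\|X_{f_0}\|_p\le\sqrt p/25 .
\end{equation}
For $q\ge3$, this together with Lemma~\ref{lem:rare} and~\eqref{eq:lower} proves~\eqref{eq:exact} with strict inequality.

So assume for the rest of the section that $a\ge1/50$, and fix
$$\varphi=\frac{f_0-\mu(f_0)}a,\qquad X=X_\varphi=\frac{X_{f_0}}a .$$
Then~\eqref{eq:admissible} holds, $\E X^2=1$, $1\le\|\varphi\|_2^2\le1+C\Delta$ and $\|\varphi-f_0\|_\infty\le C_M\Delta$. Let $m=-\mu(\varphi^3)/2$ if this number lies in $[-\frac12,\frac12]$, and let $m=0$ otherwise. The identity $r(r^2-1)=2(r-1)+(r-1)^2(r+2)$ gives
\begin{equation}\label{eq:m}
|m|\le\tfrac12|\mu(\varphi^3)|\le\|r-1\|_1+C_Md^2\le C_Md .
\end{equation}
In both cases, therefore, $\mu(\varphi^3)=-2m+O_M(d^2)$. Let $\hat\varphi=\varphi/\|\varphi\|_2$, and let $J$ act on the span of the orthonormal pair $\one,\hat\varphi$ by the matrix below. A direct computation gives
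$$J=\begin{pmatrix}0&\sqrt{1-m^2}\\\sqrt{1-m^2}&-2m\end{pmatrix},\qquad\Theta_m(y):=\mu(e^{yJ}\one)=e^{-my}(\cosh y+m\sinh y).$$
The next lemma says that each block acts like a centered biased sign, with an error that is \emph{quadratic} in $d$.

\begin{lemma}\label{lem:block}
There are numbers $d_\ell\ge0$ with $\lambda^{\ell-1}d_\ell^2\le Cd^2(1+\ell/L)^2e^{-\ell/L}$ such that for all $\zeta\in\CC$,
\begin{align*}
\|u_\ell-e^{\ell\zeta J}\one\|_2&\le C_Md_\ell\,\ell|\zeta|\,e^{100M\ell|\Re\zeta|},\\
|b_\ell(\zeta)-\Theta_m(\ell\zeta)|&\le C_Md_\ell^2(1+\ell|\zeta|)^2e^{100M\ell|\Re\zeta|}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\delta_k^2=\E\|V_k\hat\varphi-\hat\varphi\|_2^2=2(1-\langle\hat\varphi,B^k\hat\varphi\rangle)$. Expanding $\E X^2=1$ gives
$$\sum_{k=1}^{n-1}(n-k)\lambda^k\delta_k^2=s^2(1-\|\varphi\|_2^{-2}),$$
so $\sum_{k\le2L}\lambda^k\delta_k^2\le CLd^2$. By the triangle inequality, $|\delta_{j+k}-\delta_k|\le\delta_j$. If $L<2$, then $\lambda\delta_1^2\le Cd^2$. If $L\ge2$, then $\lambda^{2L}\ge1/16$, and averaging $\delta_k\le\delta_j+\delta_{j+k}$ over $j\le L$ gives $\delta_k\le Cd$ for $k\le L$. In both cases subadditivity yields $\lambda\delta_k^2\le Cd^2(1+k/L)^2$ for all $k$. As $\delta_0=0$, the numbers $d_\ell=d+\max_{k<\ell}\delta_k$ satisfy the required bound.

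Let $P$ project onto the span of $\one,\hat\varphi$, and put $\eta_k=d+\|V_k\hat\varphi-\hat\varphi\|_2\le C$. We have $F_k\one=V_k\varphi$, $F_kV_k\hat\varphi=V_k(\varphi\hat\varphi)$ and $\|\varphi\hat\varphi-\one\|_2\le C_Md$. Hence $\|P^\perp F_kP\|\le C_M\eta_k$. Next, $\langle\one,F_k\one\rangle=0$ and $\langle\hat\varphi,F_k\one\rangle=1+O(\eta_k^2)$. The vector $w=V_k^{-1}\hat\varphi-\hat\varphi$ is orthogonal to $\one$, so
$$\langle\hat\varphi,F_k\hat\varphi\rangle=\mu(\varphi\hat\varphi^2)+2\langle w,\varphi\hat\varphi-\one\rangle+\langle w,\varphi w\rangle=-2m+O_M(\eta_k^2).$$
Thus $\|PF_kP-J\|\le C_M\eta_k^2$. By Duhamel's formula, $\|Y(0)-e^{\ell\zeta J}\one\|_2\le C_M|\zeta|e^{100M\ell|\Re\zeta|}\sum_{k<\ell}\eta_k^2$. Combine this with~\eqref{eq:duhamel} and take expectations.
\end{proof}

Let $\Lambda_{\rm e}$ and $\Lambda_{\rm o}$ be the even and odd parts of $\Lambda-\bar\Lambda$, and put $\nu=|m|+d^2$. We claim that
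\begin{equation}\label{eq:evenodd}
|\Lambda_{\rm e}(z)|\le C_M\frac{d^2|z|^4}T,\qquad|\Lambda_{\rm o}(z)|\le C_M\frac{\nu|z|^3}{\sqrt T}\qquad(|z|\le R).
\end{equation}
Indeed, fix $z$. By Lemma~\ref{lem:renewal}, $\psi(\omega)=\log Z_n\big((\Theta_\omega(\ell\zeta))_\ell\big)$ is holomorphic and bounded by $CT$ for $|\omega|\le1$, and $\psi(0)=\bar\Lambda(z)$. Since $\Theta_m(-y)=\Theta_{-m}(y)$, Lemmas~\ref{lem:renewal} and~\ref{lem:block} give $\Lambda(\pm z)=\psi(\pm m)+O_M(d^2T)$. Hence $|\Lambda_{\rm e}|\le C_Md^2T$ and $|\Lambda_{\rm o}|\le C_M\nu T$. As $\Lambda-\bar\Lambda$ vanishes to third order at $0$, the Schwarz lemma gives~\eqref{eq:evenodd}.

We pass to moments by Laplace inversion (see, e.g.,~\cite{Pin}). For $\rho\ge\alpha$, let $\cC$ be the polygonal path through $-i\rho$, $\alpha-i\rho$, $\alpha+i\rho$ and $i\rho$. For $p>0$ set
$$\cI_p(F)=\frac{\Gamma(p+1)}{\pi i}\int_{\cC}\frac{F(z)}{z^{p+1}}dz+\mathsf c_p\int_\rho^\infty\frac{F(it)}{t^{p+1}}dt,\qquad\mathsf c_p=-\frac2\pi\Gamma(p+1)\sin\frac{\pi p}2 .$$
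Start from $y_+^p=\frac{\Gamma(p+1)}{2\pi i}\int_{\Re z=\alpha}e^{zy}z^{-p-1}dz$, move the two tails to the imaginary axis, and add the same formula for $-y$. This gives
\begin{equation}\label{eq:contour}
|y|^p=\cI_p\big(\cosh(zy)\big)\qquad(y\in\R).
\end{equation}

Three elementary facts will handle the integral along the imaginary axis. Let $\cL\ge1$ be geometric with mean $L$, and let $w(t)=\min\{1,L^2\operatorname{dist}(t,\pi\Z)^2\}$. Then
\begin{equation}\label{eq:geometric}
\E\sin^2(\cL t)\ge cw(t),\qquad Z_n(b)\le(\E b_{\cL})^k+e^{-cT}\quad\text{if }0\le b_\ell\le1\text{ and }k\le T/2 .
\end{equation}
The first follows from $|\E e^{2i\cL t}|^{-2}=1+4\lambda L^2\sin^2t$ if $\lambda\ge\frac12$, and from $\Pr[\cL=1]\ge\frac12$ otherwise. The second holds because, outside an event of probability $e^{-cT}$, the first $k$ block lengths coincide with independent copies of $\cL$. Third, if $\rho=c_M\sqrt T$, then splitting according to whether $\operatorname{dist}(t,\pi\Z)\ge\rho/s$ gives
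\begin{equation}\label{eq:window}
\int_{\rho/s}^\infty e^{-kw(t)}\frac{dt}{t^3}\le C_ML^2e^{-c_Mk}+\frac C{\sqrt k}\qquad(k\ge1).
\end{equation}

\begin{lemma}\label{lem:bounded}
If $q\ge3$, then $\E|X_{f_0}|^q\le(1-\Delta/5)\E|\bar X|^q$.
\end{lemma}

\begin{proof}
Take $\rho=c_M\sqrt T$ with $c_M$ small. By~\eqref{eq:contour}, $\E|X|^q-\E|\bar X|^q=\cI_q(F)$, where $F(z)=\E\cosh(zX)-\E\cosh(z\bar X)$.

On $\cC$ we have $F=e^{\bar\Lambda}(e^{\Lambda_{\rm e}}\cosh\Lambda_{\rm o}-1)$, and~\eqref{eq:evenodd} gives $|\Lambda_{\rm e}|+|\Lambda_{\rm o}|\le C_M\theta q\nu+(\Im z)^2/8$. So by~\eqref{eq:decay},
$$|F(z)|\le e^{\bar\Lambda(\alpha)+C_M\theta q\nu-(\Im z)^2/8}\big(|\Lambda_{\rm e}(z)|+|\Lambda_{\rm o}(z)|^2\big).$$
Put $y=q\Delta$. Lemma~\ref{lem:deficit} and~\eqref{eq:m} give $qd^2\le4y$ and $q\nu\le C_M(\sqrt y+y)$. By~\eqref{eq:lower} and~\eqref{eq:evenodd}, the contribution of $\cC$ to $\cI_q(F)$, divided by $\E|\bar X|^q$, is at most
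$$C_M\theta^2(qd^2+q^2\nu^2)e^{C_M\theta q\nu}\le C_M\theta^2(y+y^2)e^{C_M\theta y}\le e^{o(y)}-1 .$$

The contribution of the imaginary axis is at most $|\mathsf c_q/\mathsf c_3|\rho^{3-q}I$, where $\mathsf c_3=12/\pi$ and
$$I=\frac{\mathsf c_3}{s^3}\int_{\rho/s}^\infty|F(ist)|\frac{dt}{t^4}.$$
We have $|\mathsf c_q/\mathsf c_3|\le\Gamma(q+1)/\Gamma(4)\le(q+1)^{q-3}$, and $(q+1)/\rho\le\|\bar X\|_q$ by~\eqref{eq:lower}. As $\|\bar X\|_q\ge1$, this contribution is at most $I\,\E|\bar X|^q$. We will show that $I\le1.2\Delta$. This suffices, because $a^q\le e^{-q\Delta/2}$ and $q\ge3$ then give
$$\frac{\E|X_{f_0}|^q}{\E|\bar X|^q}\le\exp\Big(-\frac{q\Delta}2+o(q\Delta)+1.2\Delta\Big)\le e^{-\Delta/4}\le1-\frac\Delta5 .$$

If $\Delta>1/T$, then $I\le C\rho^{-3}\le\Delta$. So let $\Delta\le1/T$. Then $m^2\le(\frac32+o(1))\Delta$, by Lemma~\ref{lem:deficit} and~\eqref{eq:m}. Put
$$\Pi(\omega)=\prod_j\big(\cos(\ell_jt)+i\omega\sin(\ell_jt)\big),\qquad\chi_\omega(t)=\E\,\Pi(\omega),\qquad\varpi=\prod_j\Big(1-\frac12\sin^2(\ell_jt)\Big).$$
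The expected number of blocks of length $\ell$ is at most $\lambda^{\ell-1}(nL^{-2}+2L^{-1}+1_{\{\ell=n\}})$. Since $|b_\ell(it)|\le1$ and $|\Theta_m(i\ell t)|\le1$, replacing the factors one at a time and using Lemma~\ref{lem:block} gives
$$|\E e^{istX}-e^{-imnt}\chi_m(t)|\le C_Md^2T(1+Lt)^2 .$$

Let $\mathsf k$ be the number of blocks. By Cauchy--Schwarz in each factor, $|\Pi(\omega)|\le e\sqrt\varpi$ for complex $|\omega|\le\mathsf k^{-1/2}$. Also $|\Pi(m)|\le\sqrt\varpi$, and $\Pi'(0)$ is purely imaginary. Therefore
$$|\Pi(m)-\Pi(0)|\le C|m|\sqrt{\mathsf k\varpi},\qquad|\Re\Pi(m)-\Pi(0)|\le Cm^2\mathsf k ;$$
use Cauchy's estimate if $|m|\sqrt{\mathsf k}\le\frac12$, and the triangle inequality otherwise. We have $\E\mathsf k\le2T$, and $\E\varpi\le2e^{-cTw(t)}$ by~\eqref{eq:geometric}. Since $\chi_0(t)=\E e^{ist\bar X}$ is real, we conclude that
$$|F(ist)|\le\tfrac12(mnt)^2|\chi_0(t)|+Cm^2nt\sqrt Te^{-cTw(t)}+C_Md^2T(1+Lt)^2 .$$

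The third term contributes $O_M(d^2/\sqrt T)$ to $I$. The second contributes $o(m^2)$, by~\eqref{eq:window}. For the first, note that $|\chi_0|$ has period $\pi$. At distance at least $\rho/s$ from $\pi\Z$ we have $|\chi_0|\le\E\varpi\le2e^{-c_MT}$, so these $t$ contribute at most $C_Mm^2\sqrt Te^{-c_MT}$. For $|u|\le\rho$ we have $|\chi_0(\pi j+u/s)|=|e^{\bar\Lambda(iu)}|$. This is at most $e^{-u^2/4}$, and it tends to $e^{-u^2/2}$ by Lemma~\ref{lem:disk}. Using $s^2\ge n$, we get
$$I\le\frac{12}{\pi s^3}\cdot\frac{m^2n^2}2\cdot\frac{\sqrt{2\pi}}s\sum_{j\ge1}\frac1{(\pi j)^2}+o(\Delta)\le\sqrt{\frac2\pi}\,m^2+o(\Delta).$$
As $\frac32\sqrt{2/\pi}<1.197$, the proof is complete.
\end{proof}

It remains to bound the interaction between $f_0$ and $g$. H\"older's inequality does not suffice, because the error must be linear in $\Delta$.

\begin{lemma}\label{lem:mixed}
Let $h:[N]\to\CC$. For $|z|\le R$,
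\begin{equation}\label{eq:mixed1}
\big|\E[e^{zX}X_h]\big|\le\big|ze^{\Lambda(z)}\big|\Big(|\E[XX_h]|+C_M\frac{|z|}{\sqrt T}\big(\|h\|_1+d\|h\|_2\big)\Big).
\end{equation}
For real $z$ with $|z|\le\sqrt q$,
\begin{equation}\label{eq:mixed2}
\E\big[e^{zX}|X_h|^2\big]\le C^q\big(\|h\|_2^2+o(1)\,d^{2/3}\|h\|_3^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $x=x(b(\zeta))$ and $v_k=x^kD(AD)^{k-1}\one$. Splitting off the first block gives
$$v_k=x^k\Big(\lambda^{k-1}u_k+\frac1L\sum_{\ell<k}\lambda^{\ell-1}Z_{k-\ell}u_\ell\Big).$$
We have $\|e^{\ell\zeta J}\one\|_\infty\le C_Me^{2\ell|\zeta|}$. So by Lemmas~\ref{lem:renewal} and~\ref{lem:block}, $v_k$ is within $C_Md$ in $L_2(\mu)$ of a function that is bounded by $C_M$. Hence, for $p=2$,
\begin{equation}\label{eq:excess}
\sup_k\big\|(|v_k|^p-\tau)_+\big\|_1\le C_Md^2\qquad\text{for some }3\le\tau\le C_M .
\end{equation}

If~\eqref{eq:excess} holds for some $p\in\{2,4\}$, then it holds for $2p$. To see this, let $y_k=(|v_k|^p-\tau)_+$ and $j=\lceil10L\rceil$. Since $v_{k+1}=xDAv_k$ and $|xe^{\zeta\varphi}|\le e^{1/(50L)}$, we have $y_k=0$ for $k\le j$, and $|v_{k+j}|^p\le3A^j|v_k|^p$. Thus $y_{k+j}\le\min\{y_{k+j},2\tau\}+3A^jy_k$, so
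$$\|y_{k+j}\|_2\le\sqrt{2\tau\|y_{k+j}\|_1}+3\|y_k\|_1+3e^{-10}\|y_k\|_2\le C_Md+\tfrac12\|y_k\|_2 .$$
Therefore $\|y_k\|_2\le C_Md$ for all $k$, and $(|v_k|^{2p}-4\tau^2)_+\le4y_k^2$.

From~\eqref{eq:excess} with $p=8$ and H\"older's inequality, every function $h'$ satisfies
\begin{equation}\label{eq:weight}
\mu\big(|h'||v_k|^2\big)\le C_M\big(\|h'\|_1+\min\{d\|h'\|_2,\,d^{2/3}\|h'\|_{3/2}\}\big).
\end{equation}
The same holds for $v_k^*=x^kD(A^*D)^{k-1}\one$, because the reversed chain has the same $b_\ell$ and the same $d$.

We may assume that $\mu(h)=0$. By the Markov property,
$$\Xi(z):=\frac{\E[e^{zX}X_h]}{\E e^{zX}}=\frac1{s\,x^{n+1}Z_n}\sum_{t=1}^n\mu\big(he^{-\zeta\varphi}v_t^*v_{n-t+1}\big).$$
By~\eqref{eq:weight}, $|\Xi|\le C_M\sqrt T(\|h\|_1+d\|h\|_2)$ for $|z|\le R$. As $\Xi(0)=0$ and $\Xi'(0)=\E[XX_h]$, the Schwarz lemma gives~\eqref{eq:mixed1}.

Now let $z$ be real with $|z|\le\sqrt q$. Then $L|\zeta|\le C\theta$, and $|x|^{\pm n}\le C^q$ because $1\le Z_n\le C^q$. The function $z\mapsto\mu(|h|^2v_k^2)$ is holomorphic, so~\eqref{eq:weight} and the Schwarz lemma give
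$$\|hv_k\|_2^2,\ \|hv_k^*\|_2^2\le\mathcal N:=2\|h\|_2^2+C_M\theta d^{2/3}\|h\|_3^2 .$$
Let $P^\perp=I-E_\mu$. Since $\|\varphi\|_2\le50$, every function $y$ satisfies
\begin{align*}
|\mu(ADy)|&\le(1+C\zeta^2)|\mu(y)|+C|\zeta|\,\|P^\perp y\|_2,\\
\|P^\perp ADy\|_2&\le C|\zeta|\,|\mu(y)|+\big(1-\tfrac1{2L}\big)\|P^\perp y\|_2 .
\end{align*}
Squaring and adding gives $\|AD\|\le1+CL\zeta^2$. So $\mathsf A_k=(AD)^{k-1}A$ has norm at most $C^q$ for $k\le n$. Iterating the second inequality gives $\|P^\perp v_k\|_2\le C^q\theta$ and $\|P^\perp\mathsf A_k\|\le C^q(\theta+e^{-k/(2L)})$. The same bounds hold for $v_k^*$ and $\mathsf A_k^*$. In particular, $|\mu(hv_k)|$ and $|\mu(hv_k^*)|$ are at most $C^q\theta\sqrt{\mathcal N}$. Also, $\mathsf A_{i+j}=\mathsf A_iD\mathsf A_j$ yields $\|P^\perp\mathsf A_kP^\perp\|\le C^q(\theta^2+e^{-k/(2L)})$. Hence, for $k\ge1$,
$$\big|\E[e^{zX}h(W_t)\overline{h(W_{t+k})}]\big|=\big|x^{k-n-1}\mu\big(hv_t^*\,\mathsf A_k(\bar hv_{n-t-k+1})\big)\big|\le C^q\big(\theta^2+e^{-k/(2L)}\big)\mathcal N .$$
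For $k=0$ the left side is at most $C^q\mathcal N$. Sum over all pairs of times and use $n^2\theta^2+nL\le Cqs^2$ to obtain~\eqref{eq:mixed2}.
\end{proof}

Put $\cG=\|g\|_2^2+d\|g\|_2$ and $F_g(z)=z\,\E[X_g\sinh(zX)]$. Differentiating~\eqref{eq:contour} gives $\cI_p(F_g)=p\,\E[|X|^{p-2}XX_g]$ for $p\ge2$. Since $f_0g=0$, Cauchy--Schwarz for the form $Q$ gives
\begin{equation}\label{eq:cov}
|\E[X_{f_0}X_g]|\le\sqrt{Q(f_0)Q(g)}\le\cG .
\end{equation}
Take $\rho=R/2$. By~\eqref{eq:decay}, \eqref{eq:mixed1}, \eqref{eq:cov} and the bound $\E|X_g|\le3\sqrt T\|g\|_1$,
\begin{equation}\label{eq:firstorder}
\int_{\cC}|F_g(z)|\,|dz|\le C^q\cG,\qquad\int_\rho^\infty|F_g(it)|\frac{dt}{t^3}\le CM\|g\|_1\le C\cG .
\end{equation}
Finally, $X_f=X_{f_0}+X_g$, so Taylor's formula gives
\begin{equation}\label{eq:taylor}
\E|X_f|^q\le\E|X_{f_0}|^q+a^{q-1}\cI_q(F_g)+\frac{q(q-1)}2\E\big[(|X_{f_0}|+|X_g|)^{q-2}X_g^2\big].
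\end{equation}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:exact}]
By Lemma~\ref{lem:deficit}, $\|g\|_j^j\le M^{j-q}H\le M^{j-q}q\Delta$ for $j\le q$, and $d^2\le4\Delta$. Since $q-2\ge q/3$, the bounds~\eqref{eq:firstorder} give
$$|\cI_q(F_g)|\le C^q\Gamma(q+1)\alpha^{2-q}\cG\le(C\sqrt q)^qM^{-q/6}\Delta .$$
Next, $|X_{f_0}|^{q-2}\le(C\sqrt q)^q\cosh(\sqrt qX)$. So~\eqref{eq:mixed2} and Lemma~\ref{lem:rare} bound the last term of~\eqref{eq:taylor} by
$$(C\sqrt q)^q\big(M^{2-q}+o(1)M^{2-2q/3}+M^{-q/2}\big)\Delta\le(C\sqrt q)^qM^{-q/3}\Delta .$$
By~\eqref{eq:lower}, the sum of these two errors is at most $\frac\Delta{10}\E|\bar X|^q$ when $M$ is large. Lemma~\ref{lem:bounded} now gives
$$\E|X_f|^q\le\Big(1-\frac\Delta{10}\Big)\E|\bar X|^q,$$
which proves~\eqref{eq:exact}. Equality forces $\Delta=0$. Then $g=0$, $|f|=1$ and $\langle f,Af\rangle=\lambda$, so $Af=\lambda f$. Conversely, if $|f|=1$ and $Af=\lambda f$, then $\{f(W_t)\}$ has the law of $\{\sigma_t\}$.
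\end{proof}

\section{Proof of Theorem~\ref{thm:gauss}}

We keep the notation of Section~\ref{sec:exact}, including the normalization $\|f\|_q=1$. We begin with the two-state chain. For even integers $q$, the following lemma is also a consequence of Newman's inequalities for ferromagnets~\cite{New}.

\begin{lemma}\label{lem:twostate}
For all $q\ge3$ and $n\ge1$ we have $\|\sigma_1+\cdots+\sigma_n\|_q\le\gamma_q\sqrt{\beta n}$.
\end{lemma}

\begin{proof}
Let $U_k(y)=\E|y+\sqrt{k\beta}\,\mathsf G|^q$ for real $k\ge0$, and let $\mathsf SU(y)=\frac12(U(y+1)+U(y-1))$. The second derivative of $|y|^q$ is convex. Hence $U_k$ is convex in $k$ and, as in~\cite{Whi}, $\mathsf SU_k\le U_{k+1/\beta}$. By Jensen's inequality,
$$(1+\lambda)\mathsf SU_k\le U_{k+1}+\lambda U_{k-1}$$
for $k\ge1$. This also holds for $k=0$ if we set $U_{-1}=\mathsf SU_0$. Let $V_k(y,\sigma)=U_k(y)-\lambda U_{k-1}(y-\sigma)$. Then
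$$\E[V_k(y+\sigma_{t+1},\sigma_{t+1})\mid\sigma_t=\sigma]=(1+\lambda)\mathsf SU_k(y)-\lambda U_k(y-\sigma)-\lambda U_{k-1}(y)\le V_{k+1}(y,\sigma).$$
Iterate this from a stationary $\sigma_0$. With $a_k(y)=\E|y+\sigma_1+\cdots+\sigma_k|^q$, we get $a_k-U_k\le\lambda\mathsf S(a_{k-1}-U_{k-1})$. Since $a_0=U_0$, it follows that $a_n\le U_n$.
\end{proof}

For $2<q<3$ the two-state chain is not extremal, but its negative fourth cumulant leaves room for the lattice terms. All errors must now carry a factor $q-2$.

\begin{lemma}\label{lem:smallq}
If $2<q<3$ and $T$ exceeds a universal constant, then $\|X_f\|_q\le\gamma_q$.
\end{lemma}

\begin{proof}
Put $\e=q-2$ and $\omega(z)=q(\frac12-\frac z4)$, so that $\omega(z_0)=1$ at $z_0=2\e/q$. We use the three lines theorem in the following form (see~\cite{BL}). If $\mathbf v_z$ is a bounded holomorphic family of Hilbert space valued random variables on the strip $0\le\Re z\le1$, then
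\begin{equation}\label{eq:threelines}
\E|\mathbf v_{z_0}|^q\le\Big(\sup_{\Re z=0}\E|\mathbf v_z|^2\Big)^{1-\e/2}\Big(\sup_{\Re z=1}\E|\mathbf v_z|^4\Big)^{\e/2}.
\end{equation}
If $a<1/50$, apply this to $\mathbf v_z=X_{f_0+\operatorname{sgn}(g)|g|^{\omega(z)}}$. The first supremum is at most $1-\xi+H\le1+\e/2$, by Lemma~\ref{lem:deficit}. The second is at most $2^{-4}$, by~\eqref{eq:degenerate} and Lemma~\ref{lem:rare}. Hence $\E|X_f|^q\le1$. So assume that $a\ge1/50$. We bound the three terms of~\eqref{eq:taylor}, using the fact that
\begin{equation}\label{eq:difference}
|\cI_q(F)-\cI_2(F)|\le C\e\Big(\int_{\cC}|F(z)|\,|dz|+\int_\rho^\infty|F(it)|\frac{dt}{t^3}\Big).
\end{equation}

\emph{The first term.} For $i\le j\le k\le l$, the joint cumulant of $\sigma_i,\sigma_j,\sigma_k,\sigma_l$ is $-2\lambda^{k+l-i-j}$. Keeping only the quadruples with $l-i\le L-1$ shows that the fourth cumulant of $\bar X$ satisfies $\kappa_4\le-c/T$. Take $\rho=c_M\sqrt T$ and
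$$F(z)=\E\cosh(zX)-e^{z^2/2}\big(1+\kappa_4z^4/24\big).$$
Differentiating $\cI_p(e^{vz^2/2})=v^{p/2}\gamma_p^p$ twice in $v$ gives
$$\cI_p(F)=\E|X|^p-\gamma_p^p\big(1+\kappa_4p(p-2)/24\big),$$
so $\cI_2(F)=0$. By Lemma~\ref{lem:disk}, $|\kappa_4|\le C_M/T$ and $\bar\Lambda(z)=z^2/2+\kappa_4z^4/24+O_M(|z|^6/T^2)$. Together with~\eqref{eq:evenodd}, this gives $|F(z)|\le C_M|z|^8e^{-(\Im z)^2/4}(T^{-2}+d^2/T)$ on $\cC$.

The second integral in~\eqref{eq:difference} is at most $C_M/T$, which is $o(d^2)$ if $d^2\ge T^{-1/2}$. Otherwise let $k=\lfloor T^{1/4}\rfloor$. Since $|\Theta_m(iy)|\le1-\frac38\sin^2y$, Lemma~\ref{lem:block} and~\eqref{eq:geometric} give
$$\E|b_{\cL}(it)|\le1-cw(t)+C_Md^2(1+Lt)^2 .$$
Hence $|\E e^{istX}|\le C_Me^{-ckw(t)}$ for $0\le Lt\le T^{1/8}$, again by~\eqref{eq:geometric}. By~\eqref{eq:window} and the trivial bound for larger $t$, the second integral is $o(L^2/s^2)=o(1/T)$. In both cases $\cI_q(F)=\e\cdot o(d^2+1/T)$. Since $\kappa_4\le-c/T$, we obtain
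\begin{equation}\label{eq:term1}
\E|X_{f_0}|^q\le a^2\E|X|^q\le(1-\Delta)\gamma_q^q+o(\e d^2).
\end{equation}

\emph{The second term.} By~\eqref{eq:cov}, \eqref{eq:firstorder} and~\eqref{eq:difference} with $\rho=R/2$,
\begin{equation}\label{eq:term2}
a^{q-1}\cI_q(F_g)\le2|\E[X_{f_0}X_g]|+C\e\cG\le Q(f_0)+Q(g)+C\e\cG .
\end{equation}

\emph{The third term.} Let $V=(1+X_{f_0}^2)^{1/2}$, $\kappa=M^{-1/2}$ and $g_z=\kappa^{-1}\operatorname{sgn}(g)|\kappa g|^{\omega(z)}$. Consider $\mathbf v_z=(V^{\omega(z)},X_{g_z},g_z)$, where the last coordinate carries the seminorm $\sqrt Q$. If $\Re z=0$, then $\E|\mathbf v_z|^2=\E V^q+\kappa^\e H$. If $\Re z=1$, then $\|g_z\|_4^4=M\kappa^\e H$, and $|g_z|\ge M^{3/4}$ on its support, which has measure at most $M^{-2}$. Use $V^{q/2}\le C\cosh X$, the bound~\eqref{eq:mixed2} and Lemma~\ref{lem:rare} to get
\begin{align*}
\E|\mathbf v_z|^4&=\E\big(V^{q/2}+|X_{g_z}|^2+Q(g_z)\big)^2\\
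&\le\E V^q+C\|g_z\|_2^2+o\big(d^2+\|g_z\|_3^3\big)+CM^{-2}\|g_z\|_4^4\\
&\le\E V^q+\big(CM^{-3/2}+o(1)\big)\|g_z\|_4^4+o(d^2)\le\E V^q+\kappa^\e H+o(d^2).
\end{align*}
Since $V\ge1$, we have $|\mathbf v_{z_0}|^q\ge V^q+(V^2+X_g^2)^{\e/2}X_g^2+Q(g)$. So~\eqref{eq:threelines} yields
$$\E\big[(V^2+X_g^2)^{\e/2}X_g^2\big]\le\kappa^\e H-Q(g)+o(\e d^2).$$
The third term of~\eqref{eq:taylor} is at most $C^\e$ times the left side, with $C\ge1$. It is therefore at most $(C\kappa)^\e H-Q(g)+o(\e d^2)$.

Add this to~\eqref{eq:term1} and~\eqref{eq:term2}, and use $\gamma_q^q\ge1+c\e$ and $\Delta=\xi+Q(f_0)$. This gives
$$\E|X_f|^q-\gamma_q^q\le-c\e\Delta-\xi+(C\kappa)^\e H+C\e\big(\|g\|_2^2+d\|g\|_2\big)+o(\e d^2).$$
Lemma~\ref{lem:deficit} gives $\xi\ge e^{-\e/2}H+\frac\e3\|r-1\|_2^2$. Also $\|g\|_2^2\le\kappa^\e H$. After applying the AM--GM inequality to $d\|g\|_2$, the right side is at most $-c\e d^2-(e^{-\e/2}-(C\kappa)^\e)H$. This is nonpositive when $M$ is large.
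\end{proof}

It remains to treat short trajectories when $q$ is large. We use the following criterion, which goes back to~\cite{LP,Mia,FJS}; it is proved in this form in~\cite[Section~2]{Kac}. If $h:[N]\to\R$ and $\chi>\lambda\max e^h$, then
\begin{equation}\label{eq:LP}
\mu\Big(\frac{1-\lambda}{\chi e^{-h}-\lambda}\Big)\le1\quad\Longrightarrow\quad\E e^{h(W_1)+\cdots+h(W_n)}\le\chi^n .
\end{equation}

\begin{lemma}\label{lem:largeq}
For every $K\ge1$ there is $q_0$ such that~\eqref{eq:gauss} holds whenever $q\ge q_0$ and $T\le Kq$.
\end{lemma}

\begin{proof}
Here $o(1)$ refers to $q\to\infty$ with $K$ fixed. Let $S=\sum_tf(W_t)$ and $\Sigma=\sqrt{q\beta n}$. As $\gamma_q=(1+o(1))\sqrt{q/e}$, it suffices to bound $\|S\|_q/\Sigma$ by a constant smaller than $e^{-1/2}=0.6065\ldots$. If $n\le\beta q/3$, then $\|S\|_q\le n\le\Sigma/\sqrt3$. So assume that $\frac13\le n/(\beta q)\le K$. Fix a universal $b<2$ close to $2$, and put
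$$f_1=\max\{-b,\min\{f,b\}\},\qquad S_1=\sum_tf_1(W_t),\qquad Y=\frac{S_1^2}{2\Sigma^2}\le2K .$$

For $h=uf_1/\beta$ and $\chi=e^{v/\beta}$, the hypothesis of~\eqref{eq:LP} reads $\mu(\Phi(f_1))\le1$, where
$$\Phi(y)=\frac{1-\lambda}{e^{(v-uy)/\beta}-\lambda}.$$
This extends continuously to $\lambda=1$ as $2/(2+v-uy)$. Take $u\ne0$ and $v=u^2/2$. Then $\Phi$ is positive and convex on $[-b,b]$, since $v-uy\ge-b^2/2>-2$ and $\lambda\le e^{-2/\beta}$. Moreover $\Phi(1)+\Phi(-1)<2$. For $\lambda=1$ this is immediate. For $\lambda<1$ it is equivalent to $(1+\lambda)\chi\cosh(u/\beta)<\chi^2+\lambda$, which follows as in~\cite{FJS,Kac} from
$$\frac{\chi^2+\lambda}{1+\lambda}\ge\chi^{2/(1+\lambda)}=\chi e^{u^2/(2\beta^2)}.$$

Since $\mu(f)=0$ and $\mu((|f|-1)_+)\le1/q$, convexity gives $\mu(\Phi(f_1))\le\frac12(\Phi(1)+\Phi(-1))+o(1)$. By compactness, for $u$ in a compact subset of $\R\setminus\{0\}$ and $q$ large, \eqref{eq:LP} therefore applies with $v=(1-\eta)u^2/2$, for some $\eta>0$ that does not depend on $\lambda$. By Markov's inequality, each compact subset of $(0,\infty)$ admits $\eta>0$ such that $\Pr[Y\ge y]\le2e^{-(1+\eta)qy}$ for $y$ in this set and $q$ large. Dividing $[0,2K]$ into short intervals, we find $\eta'=\eta'(K)>0$ such that
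$$\Gamma_1=\exp\big(Y+\eta'1_{\{Y\ge1/4\}}\big)\qquad\text{satisfies}\qquad\|\Gamma_1\|_q\le1+o(1).$$

Next let $y_j$ be as in Lemma~\ref{lem:order} for the function $f1_{\{|f|>b\}}$, whose support has measure at most $b^{-q}$. Put $\omega(t)=(e^{qt}-1)^{-1/q}$, $\omega_j=\omega(bj/(\beta q))$ and
$$\Gamma=\max\Big\{\Gamma_1,\Big(\frac1n\sum_{j=1}^n(y_j/\omega_j)^q\Big)^{1/q}\Big\}.$$
Lemma~\ref{lem:order} gives $\|\Gamma\|_q\le1+o(1)$. We have
$$\frac{|S-S_1|}\Gamma\le\sum_{j=1}^n\frac{(y_j-b)_+}\Gamma\le\sum_{j=1}^n\Big(\omega_j-\frac b\Gamma\Big)_++\sum_{j=1}^n\omega_j\Big(\frac{y_j}{\Gamma\omega_j}-1\Big)_+ .$$
The function $\omega$ is decreasing and tends to $e^{-t}$ in $L_2(0,\infty)$. Apply Cauchy--Schwarz to both sums. The second is $o(\Sigma)$, because $(t-1)_+^2\le4t^q/q^2$ for $t\ge0$. For the first, use $\int_0^\infty(e^{-t}-u)_+^2dt\le\frac12(1-u)_+^3$. We obtain the pointwise bound
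$$\frac{|S|}{\Sigma\Gamma}\le\frac{\sqrt{2Y}}\Gamma+\sqrt{\frac{(1-b/\Gamma)_+^3}{2b}}+o(1).$$

If $\Gamma\le b$, the right side is at most $\sqrt{2Y}/\Gamma_1+o(1)\le\max\{0.56,e^{-1/2-\eta'}\}+o(1)$. If $\Gamma>b$, we use $Y\le\log\Gamma$ and put $u=b/\Gamma$. For $b$ close to $2$, the right side is then at most $0.605+o(1)$, by uniform continuity and the inequality
$$u\sqrt{\tfrac12\log(2/u)}+\tfrac12(1-u)^{3/2}\le0.603\qquad(0<u\le1).$$
To verify this inequality, note that the first summand is concave. Its tangents at the points where the square root equals $1$, $0.8$ and $0.65$ lie below $0.068+0.75u$, $0.174+0.488u$ and $0.331+0.266u$. Use these lines on $[0,0.4]$, $[0.4,0.75]$ and $[0.75,1]$, respectively. The second summand is convex, so it suffices to check the endpoints, where the largest value is $0.6025$. Taking $L_q$ norms completes the proof.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:gauss}]
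Recall that $s^2\le\beta n$. The case $q=2$ follows from $Q\ge0$. By Theorem~\ref{thm:exact} and Lemmas~\ref{lem:twostate} and~\ref{lem:smallq}, there is a universal $K\ge1$ such that~\eqref{eq:gauss} holds for all $q>2$ when $T\ge Kq$. Let $q_0$ be given by Lemma~\ref{lem:largeq} for this $K$. Then~\eqref{eq:gauss} holds for every $n$ if $q\ge q_0$, and for every $T\ge Kq_0$ if $q<q_0$. So we may take $K'=Kq_0$.
\end{proof}

\end{document}
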